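# A short proof of Hain's de Rham and Hodge theorems for relative completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hain proved that the coordinate ring of the relative Malcev completion of a fundamental group is $H^0$ of a bar construction on twisted differential forms. We prove this using only complete reducibility, a partition of unity and calculus. The key step is to translate a shortest relation among iterated integrals by a loop and read off its second term. We also give a short construction of Hain's mixed Hodge structure from standard properties of admissible variations.

## 1. Introduction

Let $X$ be a connected smooth manifold, let $x\in X$, and put $\pi=\pi_1(X,x)$. Let $S$ be a reductive real algebraic group and $\rho:\pi\to S(\mathbb R)$ a homomorphism with Zariski dense image. The *relative completion* $\pi\to\mathcal G$ is the universal lift of $\rho$ to an extension of $S$ by a prounipotent group. Pushing out the $\pi$-torsor of homotopy classes of paths from $x$ to $y$ gives a $\mathcal G$-torsor $\mathcal G_{x,y}$.

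Let $P\to X$ be the flat principal $S$-bundle defined by $\rho$. Hain [H] considers the reduced bar construction
$$B_y=B\big(\mathbb R,\ E^\bullet_{\rm fin}(X,\mathcal O(P)),\ \mathcal O(P_y)\big).$$
Iterated integration sends $b\in B_y^0$ to a function $I(b)$ on piecewise smooth paths from $x$ to $y$. We recall the definitions in §2.

**Theorem A.** *The map $I$ is injective on $B^0_y$, and $I(b)$ is homotopy invariant if and only if $db=0$. It induces isomorphisms*
$$H^0(B_y)\cong\mathcal O(\mathcal G_{x,y})$$
*compatible with products and coproducts. In particular, the map $\pi\to\operatorname{Spec}H^0(B_x)$ given by integration is the completion of $\pi$ relative to $\rho$.*

This contains Hain's main theorem [H, Theorem 10.1] and its groupoid form [H, Theorem 12.2]. We do not need his assumption that $\pi$ is finitely generated.

For the Hodge theorem, let $X$ be a smooth complex algebraic variety, or the complement of a normal crossings divisor in a compact Kähler manifold. Let $\mathbb V$ be an admissible polarized variation of real Hodge structure on $X$, with monodromy $\rho$. Let $S$ be the Zariski closure of the image of $\rho$. It is reductive by Deligne's semisimplicity theorem. (Hain assumes that $S$ is the full group of the polarization.)

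An *$S$-variation* is an admissible variation of real mixed Hodge structure (MHS) $E$ such that the monodromy of $\operatorname{Gr}^WE$ comes from an algebraic representation of $S$. For $a,b\in X$, it has a matrix coefficient map
$$m_E:E_a^\vee\otimes E_b\to\mathcal O(\mathcal G_{a,b}),\qquad m_E(\lambda\otimes e)(\gamma)=\lambda(\gamma\cdot e).$$
Here $\gamma\cdot e\in E_a$ is the transport of $e$ backwards along the path $\gamma$. An infinite-dimensional MHS will mean a directed union of finite-dimensional ones.

**Theorem B.** *Each $\mathcal O(\mathcal G_{a,b})$ has a unique real MHS for which all the maps $m_E$ are morphisms. It has the following properties.*

1. *Products, units, coproducts, counits and antipodes are morphisms.*
2. *The weights are $\ge0$, and $W_0\mathcal O(\mathcal G)=\mathcal O(S)$ with its natural Hodge structure.*
3. *As $(a,b)$ varies, these MHS form a union of admissible variations on $X\times X$.*

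This contains [H, Theorems 13.1, 13.3 and 13.10].

### Previous proofs

For $S=1$, Theorem A is due to Chen [C]; an elementary proof is in [H87].

For general $S$, Hain builds on notes of Deligne. He first shows that $\operatorname{Spec}H^0(B_x)$ is an extension of $S$ by a prounipotent group. This uses an equivariant form of Sullivan's construction of models, the Eilenberg–Moore spectral sequence, and a splitting theorem for the indecomposables of the bar construction. He then constructs homomorphisms out of this group, using Levi decompositions and the Poincaré–Birkhoff–Witt theorem. Finally he compares the abelianizations of two prounipotent radicals. Katzarkov–Pantev–Toën [KPT] and Pridham [P08] prove de Rham theorems for whole homotopy types, using model categories.

Hain obtains the MHS by applying the bar construction to a multiplicative mixed Hodge complex supplied by Saito's theory. Pridham [P11] treats higher homotopy as well. For algebraic $X$, the most direct proof I know is Jacobsen's [J], which follows work of Arapura [A] and D'Addezio–Esnault [DE]. It combines a general Tannakian criterion for Malcev completeness with mixed Hodge modules. It also allows rational coefficients and mixed $\mathbb V$.

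### What is new

The contribution is the proofs.

The proof of Theorem A uses none of the machinery just listed. It compares two spaces of functions directly, and Step 1 of §3 replaces the structure theory of the bar construction. Shortest relations are a familiar device for proving independence of iterated integrals, as in [DDMS], where one differentiates the relation. Here we translate it by loops. Step 3 is Hain's monodromy argument [H, §5] in matrix form, and Step 4 is Chen's variation formula. Both are proved in full.

The proof of Theorem B consists of two short lemmas. The first uses universal extensions, an idea used in [DE] and [J]. The second shows that the kernel of $m_E$ is a subvariation. We need neither a Tannakian criterion nor multiplicative mixed Hodge complexes, and the Kähler case is included. Like the earlier proofs, ours uses Saito's MHS on cohomology with coefficients. As in [J], the coefficients may be mixed.

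## 2. The objects, described on the universal cover

Let $\tilde X$ be the space of homotopy classes of paths starting at $x$, and let $\tilde x$ be the class of the constant path. Write $\Pi_y\subset\tilde X$ for the fibre over $y$, so that $\Pi_x=\pi$. The group $\pi$ acts on the left by concatenation. It therefore acts on the right on functions and forms, by pullback $\gamma^*$.

Call a finite-dimensional $\pi$-module *algebraic* if it comes from an algebraic representation of $S$. Call it *relatively unipotent* if it has a filtration by submodules with algebraic quotients. By density, submodules of algebraic modules are $S$-stable. Hence both classes are closed under subquotients, direct sums and tensor products. A vector in an arbitrary $\pi$-module is called algebraic, or relatively unipotent, if it generates such a module.

### Functions

Let $R_y\subset\mathcal O_y$ be the spaces of algebraic and of relatively unipotent functions on $\Pi_y$. Restriction along $\rho$ identifies $\mathcal O(S)$ with $R_x$.

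Given $f\in\mathcal O_y$, choose a basis of the module it generates, adapted to a filtration with algebraic quotients. Write the basis as a column $\mathbf f$. Then
$$\gamma^*\mathbf f=r(\gamma)\,\mathbf f,\tag{1}$$
where $r$ is a block upper triangular representation of $\pi$ whose block diagonal part $\tau$ extends algebraically to $S$.

**Lemma 1.** *Restriction identifies $\mathcal O(\mathcal G_{x,y})$ with $\mathcal O_y$.*

*Proof.* Choosing a path from $x$ to $y$ reduces us to $y=x$. The universal property, applied to the Zariski closure of $\pi$ in $\mathcal G$, shows that $\pi$ is dense. So restriction is injective.

Every regular function generates a finite-dimensional $\mathcal G$-module. Taking successive invariants under the prounipotent kernel of $\mathcal G\to S$ shows that this module is relatively unipotent.

Conversely, in the situation of (1), the pair $(\rho,r)$ maps $\pi$ to the group
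$$\{(s,g): s\in S,\ g\text{ block upper triangular with diagonal part }\tau(s)\}.$$
This is an extension of $S$ by a unipotent group. So $r$ extends to $\mathcal G$, and hence so does $\mathbf f(\gamma)=r(\gamma)\mathbf f(1)$. ∎

### Forms

Let $A^\bullet\subset E^\bullet(\tilde X)$ be the differential graded algebra of smooth forms that are algebraic vectors for $\pi$. This is Hain's $E^\bullet_{\rm fin}(X,\mathcal O(P))$.

Indeed, $P$ is the quotient of $S\times\tilde X$ by $(s,\gamma z)\sim(s\rho(\gamma),z)$. So an element of Hain's complex is a family
$$(w_s)_{s\in S}\in\mathcal O(S)\otimes E^\bullet(\tilde X)\quad\text{with}\quad\gamma^*w_s=w_{s\rho(\gamma)}.$$
The form $w_1$ is algebraic, and by density it determines the family. Conversely, an algebraic form $w$ gives the family $w_s=w\cdot s$. In the same way $\mathcal O(P_y)=R_y$.

### The bar construction

The space $B_y$ is spanned by multilinear words $[w_1|\cdots|w_n]\varphi$, with $n\geq 0$, $w_i\in A^{>0}$ and $\varphi\in R_y$. Such a word has length $n$ and degree $\sum(\deg w_i-1)$. The relations are, for $g\in A^0$,
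$$[\cdots|w|dg|w'|\cdots]\varphi=[\cdots|w|gw'|\cdots]\varphi-[\cdots|gw|w'|\cdots]\varphi.\tag{2}$$
If $dg$ is the last letter, the factor $g$ in the first term on the right multiplies $\varphi$. If $dg$ is the first letter, the factor $g$ in the second term becomes the scalar $g(\tilde x)$.

In degree $0$ the differential is
$$d[w_1|\cdots|w_n]\varphi=-\sum_i[\cdots|dw_i|\cdots]\varphi-\sum_i[\cdots|w_i\wedge w_{i+1}|\cdots]\varphi.\tag{3}$$
Its kernel is $H^0(B_y)$.

Let $\mu$ be a path from $x$ to $y$, and let $\tilde\mu$ be its lift starting at $\tilde x$. For $1$-forms with $\tilde\mu^*w_i=f_i(t)\,dt$, put
$$\int_\mu w_1\cdots w_n=\int_{0\le t_1\le\cdots\le t_n\le1}f_1(t_1)\cdots f_n(t_n)\,dt_1\cdots dt_n,$$
with value $1$ when $n=0$. Define
$$I\big([w_1|\cdots|w_n]\varphi\big)(\mu)=\varphi(\tilde\mu(1))\int_\mu w_1\cdots w_n.$$
This respects (2), by the fundamental theorem of calculus.

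If $\gamma$ is a loop at $x$, the lift of $\gamma\mu$ is $\tilde\gamma$ followed by the translate $\gamma\tilde\mu$. Cutting the domain of integration at the junction gives $I(b)(\gamma\mu)=I(L_\gamma b)(\mu)$, where
$$L_\gamma\big([w_1|\cdots|w_n]\varphi\big)=\sum_{i=0}^n\Big(\int_\gamma w_1\cdots w_i\Big)\,[\gamma^*w_{i+1}|\cdots|\gamma^*w_n]\,\gamma^*\varphi.\tag{4}$$

## 3. Proof of Theorem A

Since $S$ is reductive, there is a decomposition of $S$-modules $A^1=dA^0\oplus\Omega$. Put
$$T_n=\Omega^{\otimes n}\otimes R_y,\qquad T=\bigoplus_{n\ge0}T_n,$$
with the diagonal action of $S$. Relation (2) shortens any word containing a letter $dg$. By induction on length, $T\to B^0_y$ is therefore surjective.

Formula (4) defines operators $L_\gamma$ on $T$. For $v\in T_n$ it reads
$$L_\gamma v=\gamma^*v+\gamma^*\partial_\gamma v+(\text{terms of length}\le n-2),\tag{5}$$
where $\partial_\gamma:T_n\to T_{n-1}$ integrates the first letter over $\gamma$.

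### Step 1. $I$ is injective on $T$, and hence on $B^0_y$

Suppose the kernel $K\subset T$ is nonzero. It is stable under every $L_\gamma$. Let $n$ be minimal with $K\cap T_{\le n}\ne0$. Since $T_0=R_y$ consists of functions on $\Pi_y$, we have $n\ge1$.

Let $V\subset T_n$ be the projection of $K\cap T_{\le n}$. By minimality, each $v\in V$ is the projection of exactly one element
$$v+\sigma(v)+(\text{terms of length}\le n-2)\ \in K.$$
This defines a linear map $\sigma:V\to T_{n-1}$. Apply $L_\gamma$ to this element. By (5), we get $\gamma^*v\in V$ and $\sigma(\gamma^*v)=\gamma^*\sigma(v)+\gamma^*\partial_\gamma v$. Thus $V$ is an $S$-submodule, and
$$\partial_\gamma v=(\gamma^*)^{-1}\sigma(\gamma^*v)-\sigma(v).\tag{6}$$
The right side is a regular function of $\rho(\gamma)\in S$. This is because $v$ lies in a finite-dimensional $S$-submodule of $V$, whose image under $\sigma$ lies in a finite-dimensional $S$-submodule of $T_{n-1}$.

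Fix a nonzero $v\in V\subset\Omega\otimes T_{n-1}$. Choose a linear form $\lambda$ on $T_{n-1}$ such that $w=(1\otimes\lambda)v\in\Omega$ is nonzero. Applying $\lambda$ to (6) gives $\psi\in\mathcal O(S)$ with $\psi(1)=0$ and
$$\int_\gamma w=\psi(\rho(\gamma))\qquad\text{for every loop }\gamma\text{ at }x.$$
In particular, $w$ has integral zero over every loop in $\tilde X$ at $\tilde x$. So $w=dg$ for a smooth function $g$ on $\tilde X$ with $g|_{\Pi_x}=\psi\circ\rho$.

The map $h\mapsto(dh,\,h|_{\Pi_x})$ on $C^\infty(\tilde X)$ is injective and $\pi$-equivariant. It sends $g$ into $A^1\oplus R_x$, so $g$ is algebraic. Hence $w\in dA^0\cap\Omega=0$, a contradiction.

### Step 2. If $I(b)$ is homotopy invariant, then it lies in $\mathcal O_y$

Choose finite-dimensional $S$-submodules $\Omega'\subset\Omega$ and $R'\subset R_y$ such that $b\in T'_{\le n}$, where $T'_i=\Omega'^{\otimes i}\otimes R'$. Let $Z_i$ be the space of homotopy invariant functions in $I(T'_{\le i})$.

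By (4), each $Z_i$ is a finite-dimensional $\pi$-module of functions on $\Pi_y$. By Step 1 and (5), taking the component of length $i$ embeds $Z_i/Z_{i-1}$ equivariantly in the algebraic module $T'_i$. So $Z_n$ is relatively unipotent, and it contains $I(b)$.

### Step 3. Every $f\in\mathcal O_y$ equals $I(b)$ for some closed $b$

Take $\mathbf f$, $r$ and $\tau$ as in (1). Choose a smooth function $\chi\ge0$ on $\tilde X$ with $\chi(\tilde x)=1$ whose translates form a locally finite partition of unity. To obtain one, take a partition of unity on $X$ subordinate to evenly covered open sets, only one of which contains $x$. Lift each member to one sheet and add the lifts.

For $z\in\tilde X$, set
$$u(z)=\sum_{\gamma\in\pi}\chi(\gamma^{-1}z)\,r(\gamma)\tau(\gamma)^{-1}.$$
This matrix is block upper triangular with identity diagonal blocks. It satisfies $u(\tilde x)=1$ and $\gamma^*u=r(\gamma)\,u\,\tau(\gamma)^{-1}$.

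Put $\omega=u^{-1}du$ on $\tilde X$ and $\boldsymbol\varphi=u^{-1}\mathbf f$ on $\Pi_y$. Then
$$\gamma^*\omega=\tau(\gamma)\,\omega\,\tau(\gamma)^{-1},\qquad\gamma^*\boldsymbol\varphi=\tau(\gamma)\boldsymbol\varphi,\qquad d\omega+\omega\wedge\omega=0.$$
So $\omega$ has entries in $A^1$, and $\boldsymbol\varphi$ has entries in $R_y$. Using matrix multiplication, form the column
$$\mathbf b=\boldsymbol\varphi+[\omega]\boldsymbol\varphi+[\omega|\omega]\boldsymbol\varphi+\cdots.$$
The sum is finite because $\omega$ is strictly upper triangular. By (3) and $d\omega+\omega\wedge\omega=0$, we have $d\mathbf b=0$.

Integrating $du=u\omega$ repeatedly along $\tilde\mu$ gives
$$u(\tilde\mu(1))=1+\int_\mu\omega+\int_\mu\omega\omega+\cdots.$$
Hence $I(\mathbf b)=u\boldsymbol\varphi=\mathbf f$. Finally, $f$ is a linear combination of the entries of $\mathbf f$.

### Step 4. If $db=0$, then $I(b)$ is homotopy invariant

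Iterated integrals are unchanged by reparametrization. So it suffices to consider a smooth homotopy $\mu_s(t)$ with fixed endpoints. Lift it to $\tilde X$, pull all forms back to the $(s,t)$-square, and let $\iota$ be contraction with $\partial/\partial s$.

A word of degree $1$ contains exactly one $2$-form $\eta$. Replace $\eta$ by $\iota\eta$ and evaluate the resulting word along $\mu_s$, as in the definition of $I$. This respects (2), so it defines a linear form $J_s$ on $B^1_y$.

Now differentiate $I([w_1|\cdots|w_n]\varphi)(\mu_s)$ with respect to $s$. Cartan's formula gives $\partial_sw_i=\iota\,dw_i+dg_i$, where $g_i=\iota w_i$ vanishes at $t=0$ and $t=1$. Integrate out each $dg_i$ as in (2). The resulting terms pair off, replacing the adjacent letters $w_i,w_{i+1}$ by
$$g_iw_{i+1}-g_{i+1}w_i=\iota(w_i\wedge w_{i+1}).$$
Comparison with (3) gives $\frac{d}{ds}I(b)(\mu_s)=-J_s(db)$, which proves the claim.

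### Conclusion

Steps 4, 2 and 3 give, in that order,
$$I(H^0(B_y))\subset\{\text{homotopy invariant elements of }I(B_y^0)\}\subset\mathcal O_y\subset I(H^0(B_y)).$$
These spaces are therefore equal. Step 1 and Lemma 1 now give both the criterion for homotopy invariance and the isomorphism $H^0(B_y)\cong\mathcal O(\mathcal G_{x,y})$.

The product on $B_y$ is the shuffle product. The map $I$ respects it, by the usual decomposition of a product of simplices.

Hain's coproduct $\Delta$ is formula (4), with the action of $\gamma^*$ written as the coaction of $\mathcal O(S)$. Thus
$$(I\otimes I)(\Delta b)(\gamma,\mu)=I(b)(\gamma\mu).$$
Formula (4) also holds when $\gamma$ is a path from $x$ to another point $x'$. In that case $\gamma^*$ is pullback along the map of universal covers given by concatenation with $\gamma$. This gives the same identity for the groupoid coproducts.

So $H^0(B_x)\cong\mathcal O(\mathcal G)$ as bialgebras, and hence as Hopf algebras. Under this isomorphism, integration over $\gamma$ is evaluation at the image of $\gamma$ in $\mathcal G$. This proves Theorem A. ∎

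## 4. Proof of Theorem B

Variations are real, graded-polarizable and admissible in the sense of [SZ, K], which includes quasi-unipotent local monodromy. A *Hodge class* in an MHS is a real element of $W_0\cap F^0$. We use three standard facts.

**(H1)** [K] Admissible variations form an abelian category, with kernels and cokernels computed fibrewise. They are stable under tensor products, duals and pullbacks.

**(H2)** [S89, S90; SZ for curves] For admissible $E$, the groups $H^i(X,E)$ carry functorial finite-dimensional MHS. These are compatible with long exact sequences and with tensoring by a constant MHS. Moreover, $H^0(X,E)$ is a constant subvariation of $E$.

**(H3)** Every Hodge class in $H^1(X,E)$ is the class of an extension $0\to E\to E'\to\mathbb R(0)\to0$ of admissible variations.

For algebraic $X$, (H3) follows from adjunction for $X\to\mathrm{pt}$ in the derived category of mixed Hodge modules [S90], since $\operatorname{Ext}^2$ of MHS vanishes. We verify it in the Kähler case in §5.

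Since $\mathbb V_x$ is a faithful self-dual representation of the reductive group $S$, every algebraic local system is a direct summand of a sum of tensor powers of $\mathbb V$. In particular, the notion of $S$-variation does not depend on the base point.

**Lemma 2.** *Every relatively unipotent local system $L$ embeds, as a local system, in an $S$-variation.*

*Proof.* We use induction on the rank. Choose an exact sequence $0\to L'\to L\to L''\to0$ with $L''$ nonzero and algebraic. Embed $L'$ in an $S$-variation $E$, and write $L''$ as a summand of a sum $U$ of tensor powers of $\mathbb V$. Pushing out along $L'\to E$ and adding a complement of $L''$ embeds $L$ in an extension of local systems
$$0\to E\to L_1\to U\to0.$$
Let $c\in H:=H^1(X,U^\vee\otimes E)$ be its class.

Put $Q=H\otimes U$. The identity of $H$ is a Hodge class in $H^\vee\otimes H=H^1(X,Q^\vee\otimes E)$. Apply (H3), tensor with $Q$, and push out along $Q\otimes Q^\vee\otimes E\to E$. This gives an extension of admissible variations
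$$0\to E\to E'\to Q\to0$$
with class $\mathrm{id}_H$. Here $E'$ is an $S$-variation, because $\operatorname{Gr}^W$ is exact and exact sequences of polarizable pure variations split.

The pullback of this extension along the map of local systems $U\to Q$, $u\mapsto c\otimes u$, has class $c$. It is therefore $L_1$, and so $L_1$ embeds in $E'\oplus U$. ∎

**Lemma 3.** *Let $Y$ be $X$ or $X\times X$, and let $y\in Y$. Let $E$ be an admissible variation on $Y$ such that $\operatorname{Gr}^WE$ is a semisimple local system. Let $\varepsilon:E_y\to\mathbb R(0)$ be a morphism of MHS. Then the largest local subsystem $K\subset E$ with $\varepsilon(K_y)=0$ is a subvariation.*

*Proof.* We use induction on the rank of $E$, and may assume $K\ne0$. Take $k$ minimal with $K\cap W_kE\ne0$. This intersection embeds in $U=\operatorname{Gr}^W_kE$. By semisimplicity, there is a nonzero map of local systems $U\to K$.

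By the maximality of $K$, the space $H$ of all maps of local systems $U\to K$ is the kernel of
$$H^0(Y,U^\vee\otimes E)\to U_y^\vee,\qquad h\mapsto\varepsilon\circ h_y.$$
By (H2), $H$ is an MHS and $H\otimes U\to E$ is a morphism of variations. Its image $E_0$ is a nonzero subvariation contained in $K$. Now apply the induction hypothesis to $E/E_0$, where the corresponding subsystem is $K/E_0$. ∎

**Construction of the MHS.** By Lemma 1 and (1), every element of $\mathcal O(\mathcal G_{a,b})$ is a matrix coefficient of a relatively unipotent local system. Lemma 2 therefore gives
$$\mathcal O(\mathcal G_{a,b})=\bigcup_E\operatorname{im}m_E,$$
where $E$ runs over the $S$-variations. The union is directed by direct sums.

As $(a,b)$ varies, $m_E$ is a map of local systems on $X\times X$ with source $E^\vee\boxtimes E$. Its kernel is the largest local subsystem whose fibre at $(x,x)$ is killed by the pairing $\varepsilon:E_x^\vee\otimes E_x\to\mathbb R(0)$. This follows from the formula $m_E(t)(\gamma)=\varepsilon((1,\gamma)\cdot t)$.

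The weight graded pieces of $E^\vee\boxtimes E$ come from representations of $S\times S$, so they are semisimple. By Lemma 3, $\operatorname{im}m_E$ is a quotient of $E^\vee\boxtimes E$ in the category of admissible variations. The inclusions $\operatorname{im}m_E\subset\operatorname{im}m_{E\oplus E'}$ are induced by morphisms of variations, so they are morphisms.

This proves existence and (3). Uniqueness holds because a surjective morphism of MHS determines the filtrations on its target.

**Proof of (1).** We use the following identities, in which $(e_i)$ is a basis of the fibre at the junction of $\gamma$ and $\mu$:
$$\begin{aligned}
m_E(\lambda\otimes e)\,m_{E'}(\lambda'\otimes e')&=m_{E\otimes E'}\big((\lambda\otimes\lambda')\otimes(e\otimes e')\big),\\
m_E(\lambda\otimes e)(\gamma\mu)&=\sum_i m_E(\lambda\otimes e_i)(\gamma)\;m_E(e_i^\vee\otimes e)(\mu),\\
m_E(\lambda\otimes e)(\gamma^{-1})&=m_{E^\vee}(e\otimes\lambda)(\gamma),\\
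m_E(\lambda\otimes e)(1)&=\lambda(e).
\end{aligned}$$
The tensor $\sum e_i\otimes e_i^\vee$ is a Hodge class. So the product, coproduct, antipode and counit are all induced on quotients by morphisms of MHS. The unit is $m_{\mathbb R(0)}$.

**Proof of (2).** We have
$$W_{-1}(E_a^\vee\otimes E_b)=\sum_k(W_kE_a)^\perp\otimes W_kE_b,\qquad W_0(E_a^\vee\otimes E_b)=\sum_k(W_{k-1}E_a)^\perp\otimes W_kE_b.$$
Transport preserves $W$. So $m_E$ kills the first space, and it sends the second to matrix coefficients of $\operatorname{Gr}^WE$. Thus the weights are $\ge0$, and $W_0\mathcal O(\mathcal G)\subset\mathcal O(S)$.

Conversely, $\mathcal O(S)$ is spanned by the images of $U_x^\vee\otimes U_x$ for $U=\mathbb V^{\otimes n}$, $n\ge0$. These spaces are pure of weight $0$, and they induce the natural Hodge structure on $\mathcal O(S)$. This proves Theorem B. ∎

*Remark.* Hain states in [H15, §1] that, for his MHS on $\mathcal O(\mathcal G)$, the coaction on the fibre of every $S$-variation is a morphism. By uniqueness, that statement identifies his MHS with ours. The proof above does not use it.

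## 5. Verification of (H3) in the Kähler case

Write $X=\bar X\setminus D$, with $\bar X$ compact Kähler and $D$ a normal crossings divisor.

Admissibility is tested on discs $\Delta\to\bar X$ that send $\Delta^*$ into $X$. After a finite cover, the monodromy is unipotent, say $\exp N$. One then requires two things:

- the relative monodromy filtration $M$ of $(N,W)$ exists;
- $F$ extends to the canonical extension, with $\operatorname{Gr}_F\operatorname{Gr}^W$ locally free.

By [K, §4.5], it suffices to test discs centred at smooth points of $D$.

The MHS in (H2) comes from the logarithmic complex $\Omega^\bullet_{\bar X}(\log D)\otimes\bar E$, where $\bar E$ is the canonical extension with residue eigenvalues in $[0,1)$. We need three properties of its filtrations; see [S89], [SZ, §4] and the account in [BE].

**(a)** If $E$ has weights $\ge0$, then $H^i(X,E)$ has weights $\ge i$.

**(b)** $F^0H^1(X,E)$ is the image of $\mathbb H^1$ of the subcomplex
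$$F^0\bar E\to\Omega^1_{\bar X}(\log D)\otimes F^{-1}\bar E\to\cdots.$$

**(c)** On a test disc centred at a smooth point of $D$, the restriction of $W_0H^1(X,E)$ to $H^1(\Delta^*,E)=\operatorname{coker}N$ lies in the image of $M_{-2}$. Indeed, on the unipotent part, the subcomplex defining $W_0H^1$ has local model $W_{-1}\xrightarrow{N}NW_{-1}+(M_{-2}\cap W_{-2})$.

Let $c\in H^1(X,E)$ be a Hodge class.

*Reduction to negative weights.* By (a), $c$ maps to zero in $H^1(X,E/W_{-1}E)$. By strictness, it has two lifts to $H^1(X,W_{-1}E)$: a real one in $W_0$, and one in $F^0W_0$. Their difference lies in $W_0C_{\mathbb C}$, where $C$ is the image of $H^0(X,E/W_{-1}E)$.

Since $W_0C$ is pure of weight $0$, we have $W_0C_{\mathbb C}=W_0C_{\mathbb R}+F^0W_0C_{\mathbb C}$. So the two lifts can be chosen equal, and $c$ lifts to a Hodge class. Extensions can be pushed out along $W_{-1}E\to E$, so we may assume $E=W_{-1}E$.

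Let $E'$ be the extension of real local systems with class $c$. Put $W_kE'=W_kE$ for $k<0$, and $W_0E'=E'$.

*The Hodge filtration.* By (b), $c$ is represented by a Čech cocycle $(g_{ij},\omega_i)$ on $\bar X$, with $g_{ij}$ in $F^0\bar E$ and $\omega_i$ in $\Omega^1_{\bar X}(\log D)\otimes F^{-1}\bar E$. So $E'\otimes\mathcal O_X$ has local lifts $e_i$ of $1$ with $e_j-e_i=g_{ij}$ and $\nabla e_i=\omega_i$.

Put $F^pE'=F^pE$ for $p>0$, and $F^pE'=F^pE\oplus\mathcal O e_i$ for $p\le0$. This is independent of $i$ and satisfies Griffiths transversality. So $E'$ is a graded-polarizable variation extending $\mathbb R(0)$ by $E$.

On a test disc, the pullback of $\bar E$ lies in the canonical extension of $E|_{\Delta^*}$, so $\omega_i$ remains logarithmic. The canonical extension of $E'|_{\Delta^*}$ is therefore the direct sum of that of $E|_{\Delta^*}$ and $\mathcal Oe_i$. Hence $F$ extends as required.

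*The relative monodromy filtration.* Let $e$ be a real lift of $1$ in a fibre over the test disc. The restriction of $c$ is the class of $Ne$ in $\operatorname{coker}(N|_E)$. By (c), we can change $e$ by an element of $E$ so that $Ne\in M_{-2}E$.

Put $M_kE'=M_kE$ for $k<0$, and $M_kE'=M_kE\oplus\mathbb Re$ for $k\ge0$. Then $NM_k\subset M_{k-2}$, and $M$ induces the required monodromy filtration on each $\operatorname{Gr}^W_kE'$. So $E'$ is admissible. ∎

## References

[A] D. Arapura, *The Hodge theoretic fundamental group and its cohomology*, arXiv:0902.4252.

[BE] P. Brosnan and F. El Zein, *Variation of mixed Hodge structures*, arXiv:1302.5814.

[C] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977), 831–879.

[DDMS] M. Deneufchâtel, G. Duchamp, V. Hoang Ngoc Minh and A. Solomon, *Independence of hyperlogarithms over function fields via algebraic combinatorics*, Lecture Notes in Comput. Sci. 6742 (2011).

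[DE] M. D'Addezio and H. Esnault, *On the universal extensions in Tannakian categories*, Int. Math. Res. Not. (2022).

[H] R. Hain, *The Hodge de Rham theory of relative Malcev completion*, Ann. Sci. École Norm. Sup. 31 (1998), 47–92. Numbering follows arXiv:alg-geom/9607019.

[H87] R. Hain, *The geometry of the mixed Hodge structure on the fundamental group*, Proc. Sympos. Pure Math. 46, Part 2 (1987), 247–282.

[H15] R. Hain, *Deligne–Beilinson cohomology of affine groups*, arXiv:1507.03144.

[J] E. Jacobsen, *Malcev completions, Hodge theory, and motives*, arXiv:2205.13073.

[K] M. Kashiwara, *A study of variation of mixed Hodge structure*, Publ. RIMS 22 (1986), 991–1024.

[KPT] L. Katzarkov, T. Pantev and B. Toën, *Schematic homotopy types and non-abelian Hodge theory*, Compos. Math. 144 (2008), 582–632.

[P08] J. P. Pridham, *Pro-algebraic homotopy types*, Proc. London Math. Soc. 97 (2008), 273–338.

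[P11] J. P. Pridham, *Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting*, arXiv:1104.1409.

[S89] M. Saito, *Mixed Hodge modules and admissible variations*, C. R. Acad. Sci. Paris Sér. I 309 (1989), 351–356.

[S90] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990), 221–333.

[SZ] J. Steenbrink and S. Zucker, *Variation of mixed Hodge structure I*, Invent. Math. 80 (1985), 489–542.
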